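\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amsthm, amssymb, tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of $p$-group covers]{A short proof of the local--global
decomposition for the cohomology of $p$-group covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
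\subjclass[2020]{Primary 14F40, Secondary 14G17, 14H30}
\keywords{de Rham cohomology, Galois covers of curves, wild ramification,
modular representations}

\begin{abstract}
Let a finite $p$-group $G$ act on a curve over an algebraically closed field $k$
of characteristic $p$. Garnek split the Hodge and de Rham cohomology of the curve
into global and local $k[G]$-modules, provided that the stabilizers are normal and
that a ``magical element'' exists. We give a short proof of this theorem. It rests
on the fact that the first de Rham cohomology of a smooth affine curve with a free
action of $G$ is a free $k[G]$-module. The two hypotheses serve only to put the
global part into an explicit form, so the same proof gives the decomposition for
all $p$-group covers, as conjectured by Garnek.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

When a finite group $G$ acts on a smooth projective curve $X$ over an algebraically
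closed field $k$, the spaces $H^0(X, \Omega_X)$, $H^1(X, \mc O_X)$ and $H^1_{dR}(X)$
become representations of $G$. In characteristic zero they are given by the formula
of Chevalley and Weil \cite{CW}. If the characteristic $p$ divides $\# G$, only
partial answers are available. The holomorphic differentials have been described for
tame and for weak ramification (cf.\ \cite{Kani}, \cite{Nakajima}, \cite{Kock}), for
cyclic groups (cf.\ \cite{VM}) and for groups with a cyclic Sylow $p$-subgroup
(cf.\ \cite{BCK}). For the last class of groups the de Rham cohomology is treated
in \cite{GK}.

For a $p$-group $G$, Garnek conjectured in \cite{G1} and \cite{G2} that the Hodge
and the de Rham cohomology are direct sums of a common global part, determined by
$X/G$ and the stabilizers, and of local parts, determined by the completed local
rings at the ramification points. The main theorem of \cite{G1} provides a
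decomposition under two additional hypotheses. The sequel \cite{G2} takes that
theorem as an input and identifies its local parts. We know of no proof other than
the original one, and the general case is still mentioned as an expectation in
\cite{GK} and \cite{G3}. The purpose of this note is to give a simpler proof, which
turns out to cover the general case as well.

We fix the following setup. The field $k$ is algebraically closed of characteristic
$p$, and $G$ is a finite $p$-group acting faithfully on a connected smooth projective
curve $X$. Let $\pi : X \to Y := X/G$ be the quotient map, $B \subset Y(k)$ its branch
locus and $g_Y$ the genus of $Y$. For $P \in X(k)$ let $G_P$ be the stabilizer, let
$G_{P, i}$ be the ramification groups and put
$d_P' := \sum_{i \ge 1} (\# G_{P, i} - 1)$. Write $\tr := \sum_{g \in G} g$.
The hypotheses of \cite{G1} are:
\begin{enumerate}[(A)]
	\item \label{A} all the stabilizers $G_P$ are normal in $G$,
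	\item \label{B} some $z \in k(X)$ (a \emph{magical element}) has
	$\tr z \neq 0$ and $\ord_P(z) \ge -d_P'$ at all points $P \in X(k)$.
\end{enumerate}
Under \ref{A} we may set $G_Q := G_P$ for $Q = \pi(P)$. Let $I_G \subset k[G]$ be the
augmentation ideal and let $I_{G, H} := \Ind_H^G I_H = k[G] \, I_H$ for $H \le G$. Put
\[
	I_{X/Y} := \ker \Big( \sum : \bigoplus_{Q \in B} I_{G, G_Q} \to I_G \Big),
	\qquad
	J_{X/Y} := I_{X/Y}^{\vee}
	= \coker \Big( I_G^{\vee} \to \bigoplus_{Q \in B} I_{G, G_Q}^{\vee} \Big).
\]

\begin{Theorem}[{Garnek, \cite[Theorem 1.1]{G1}}] \label{thm:main}
If \ref{A} and \ref{B} hold, then, as $k[G]$-modules,
\begin{align*}
	H^0(X, \Omega_X) &\cong k[G]^{\oplus g_Y} \oplus I_{X/Y}
		\oplus \bigoplus_{Q \in B} H^0_Q,\\
	H^1(X, \mc O_X) &\cong k[G]^{\oplus g_Y} \oplus J_{X/Y}
		\oplus \bigoplus_{Q \in B} H^1_Q,\\
	H^1_{dR}(X) &\cong k[G]^{\oplus 2 g_Y} \oplus I_{X/Y} \oplus J_{X/Y}
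		\oplus \bigoplus_{Q \in B} H^1_{dR, Q}.
\end{align*}
The modules $H^0_Q$, $H^1_Q$, $H^1_{dR, Q}$ are defined by \eqref{eqn:local} in terms
of $z$ and the semilocal ring $\mc O_{X, Q}$ alone.
\end{Theorem}

Our argument needs $z$ only near one branch point at a time. Following
\cite[Section~3]{G2}, call $z \in k(X)$ \emph{magical at $Q \in Y(k)$} if
$\ord_P(z) \ge -d_P'$ for all $P \in \pi^{-1}(Q)$ and
$\tr z \in \mc O_{Y, Q}^{\times}$. Such elements always exist, and each of them gives
three local modules by \eqref{eqn:local}. What we actually prove is the following
statement, in which neither \ref{A} nor \ref{B} is assumed.

\begin{Theorem} \label{thm:general}
Let $B \subset Y(k)$ be any finite non-empty set containing the branch locus, and for
each $Q \in B$ choose an element magical at $Q$. Put $R := \pi^{-1}(B)$ and
$n := g_Y + \# B - 1$, and let $D$ be the kernel of the sum of coefficients
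$k[R] \to k$ on the permutation module $k[R]$. Then there exists a surjection of
$k[G]$-modules $k[G]^{\oplus n} \to D$. If $\Gamma$ is the kernel of any such
surjection, then
\begin{align*}
	H^0(X, \Omega_X) &\cong \Gamma \oplus \bigoplus_{Q \in B} H^0_Q,
	\qquad
	H^1(X, \mc O_X) \cong \Gamma^{\vee} \oplus \bigoplus_{Q \in B} H^1_Q,\\
	H^1_{dR}(X) &\cong \Gamma \oplus \Gamma^{\vee}
		\oplus \bigoplus_{Q \in B} H^1_{dR, Q}.
\end{align*}
\end{Theorem}

Theorem~\ref{thm:main} follows, because \ref{A} and \ref{B} give
$\Gamma \cong k[G]^{\oplus g_Y} \oplus I_{X/Y}$ by the snake lemma.

As an application we identify the local modules. By results of Harbater
\cite{Harbater} and of Katz and Gabber \cite{Katz}, for every $P \in X(k)$ there is a
$G_P$-cover $\mc X_P \to \PP^1$, \'{e}tale away from $\infty$ and totally ramified
over $\infty$, whose completed local ring over $\infty$ is $G_P$-equivariantly
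isomorphic to $\wh{\mc O}_{X, P}$.

\begin{Corollary} \label{cor:hkg}
In Theorem~\ref{thm:general}, let $Q \in B$ and $P \in \pi^{-1}(Q)$. The modules
$H^0_Q$, $H^1_Q$ and $H^1_{dR, Q}$ are isomorphic to
\[
	\Ind_{G_P}^G H^0(\mc X_P, \Omega_{\mc X_P}), \qquad
	\Ind_{G_P}^G H^1(\mc X_P, \mc O_{\mc X_P}), \qquad
	\Ind_{G_P}^G H^1_{dR}(\mc X_P)
\]
respectively.
\end{Corollary}

Under \ref{A} and \ref{B} this is the main result of \cite{G2}. Together,
Theorem~\ref{thm:general} and Corollary~\ref{cor:hkg} prove Garnek's conjecture for
every $p$-group cover.

\subsection*{Strategy of the proof}
Let $V := X \setminus R$. The chosen elements cut out a free module $F$ of forms with
at most simple poles along $R$. Taking residues maps $F$ onto $D$, and the kernel is a
copy of $\Gamma$ inside $H^0(X, \Omega_X)$. By Serre and Poincar\'{e} duality, all
three isomorphisms reduce to a single claim: \emph{$\Gamma$ is a direct summand of
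$H^1_{dR}(X)$.} To prove it, take a function $w$ on $V$ of trace $1$. Then $w^p$ also
has trace $1$, and multiplication by $w^p$ commutes with $d$. This makes
$H^1_{dR}(V)$ a free module. Hence the residue map $H^1_{dR}(V) \to D$ lifts to $F$,
and the lift gives a formula for a projection onto $\Gamma$.

This step replaces the hardest part of \cite{G1}, the decomposition of the form
$dz^{\vee}$ into local components \cite[Lemma~6.3]{G1}. We also do without the
$k[G]$-valued residue map and its dual, the logarithmic and quasilogarithmic de Rham
cohomology, and the group determinant.

Several ingredients are borrowed. The local modules, and the idea of splitting off a
free module of logarithmic forms by the injectivity of $k[G]$, come from \cite{G1}.
Proposition~\ref{prop:key}\,(1) extends a fact proved for Harbater--Katz--Gabber covers
in \cite[Section~3]{G2}. Presenting holomorphic forms as the kernel of a residue map
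on a projective module is the method used in the tame and weakly ramified cases
(\cite{Kani}, \cite{Nakajima}, \cite{Kock}). The averaging in Lemma~\ref{lem:free} is
Higman's \cite{Higman}. No result of \cite{G1} or \cite{G2} is used in the proofs.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} lists the textbook facts that we need. In
Section~\ref{sec:magical} we define the local modules and deduce
Theorem~\ref{thm:main} from Theorem~\ref{thm:general}. The latter is proved in
Sections~\ref{sec:holo} and~\ref{sec:dR}. Section~\ref{sec:hkg}, which is not needed
for either theorem, contains the proof of Corollary~\ref{cor:hkg}.

\section{Preliminaries} \label{sec:prelim}

We let $g \in G$ act on functions and forms by $(g^{-1})^*$, so that all modules are
left modules. They may have infinite dimension. The following standard facts hold for
a $p$-group over any field of characteristic $p$ (see e.g.\ \cite{Webb}).
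\begin{enumerate}[label=(M\arabic*)]
	\item \label{M1} The ideal $I_G$ is nilpotent. Hence projective modules are free,
	and a submodule $M' \subset M$ with $M' + I_G M = M$ equals $M$.
	\item \label{M2} A free module $M$ has rank $\dim M^G$, and the map
	$\tr : M \to M$ has image $M^G$ and kernel $I_G M$.
	\item \label{M3} The module $k[G]$ is injective, and each of its non-zero
	submodules contains $\tr$.
	\item \label{M4} Any two surjections $k[G]^{\oplus n} \to M$ have isomorphic
	kernels (by Schanuel's lemma and the Krull--Schmidt theorem).
\end{enumerate}

Write $K := k(Y)$ and $L := k(X)$, and let $\Omega_K \subset \Omega_L$ be the spaces of
rational forms. For $Q \in Y(k)$, let $\mc O_{X, Q}$ and $\Omega_{X, Q}$ consist of the
functions and forms regular on $\pi^{-1}(Q)$. Let $\mf m_{X, Q}$ consist of the
functions vanishing on $\pi^{-1}(Q)$, and $\Omega^{\log}_{X, Q}$ of the forms with at
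most simple poles there. The same notation is used on $Y$. For $\omega \in \Omega_L$
and $f \in L$ put
\begin{equation} \label{eqn:pairing}
	\langle \omega, f \rangle_Q := \sum_{P \in \pi^{-1}(Q)} \res_P(f \omega)
	= \res_Q(\tr(f \omega)),
\end{equation}
where the second equality is the trace formula for residues (cf.\ \cite{Tate}). This
pairing is $G$-invariant. Since orders at finitely many points can be prescribed
freely, $\Omega^{\log}_{X, Q}$ and $\mf m_{X, Q}$ are each other's annihilators, and
likewise on $Y$. Taking $f \in \mf m_{Y, Q}$ in \eqref{eqn:pairing}, we get
\begin{equation} \label{eqn:trace_log}
	\tr \Omega^{\log}_{X, Q} \subset \Omega^{\log}_{Y, Q}.
\end{equation}

Let $B$, $R$, $n$, $D$ be as in Theorem~\ref{thm:general}. The curves
$U := Y \setminus B$ and $V := X \setminus R$ are affine and $V \to U$ is \'{e}tale, so
$\Omega_X(V)^G = \Omega_Y(U)$. On a connected smooth projective curve, finitely many
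polar parts are those of a form with no other poles if and only if their residues add
up to zero (cf.\ \cite[III.7]{Hartshorne}). On $X$ this gives an equivariant map
\begin{equation} \label{eqn:res}
	\res : \Omega_X(V) \to D, \quad \omega \mapsto \sum_{P \in R} \res_P(\omega) [P],
	\qquad \text{with } \res H^0(X, \Omega_X(R)) = D.
\end{equation}
On $Y$ it gives an exact sequence, whose first term has dimension $n$:
\begin{equation} \label{eqn:on_Y}
	0 \to H^0(Y, \Omega_Y(B)) \to \Omega_Y(U)
	\to \bigoplus_{Q \in B} \Omega_K/\Omega^{\log}_{Y, Q} \to 0.
\end{equation}

Sections over $V$ and polar parts along $R$ form acyclic resolutions of $\mc O_X$ and
$\Omega_X$. With $\mc P := \bigoplus_{Q \in B} L/\mc O_{X, Q}$, they yield the usual
descriptions $H^1(X, \mc O_X) = \coker(\mc O_X(V) \to \mc P)$ and
\begin{equation} \label{eqn:dR}
	H^1_{dR}(X) = \frac{\{ (\omega, f) \in \Omega_X(V) \times \mc P :
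	\omega - df_Q \in \Omega_{X, Q} \text{ for all } Q \in B \}}
	{\{ (dh, (h)_{Q \in B}) : h \in \mc O_X(V) \}}.
\end{equation}
The maps $\omega \mapsto (\omega, 0)$ and $(\omega, f) \mapsto f$ give the
Hodge--de Rham exact sequence
\[
	0 \to H^0(X, \Omega_X) \to H^1_{dR}(X) \to H^1(X, \mc O_X) \to 0.
\]
Serre duality says that
$\langle \omega, f \rangle := \sum_{Q \in B} \langle \omega, f_Q \rangle_Q$ is a
perfect pairing between the outer terms. Poincar\'{e} duality provides a perfect
$G$-invariant pairing on the middle term, namely
\[
	\langle (\omega, f), (\eta, h) \rangle = \sum_{Q \in B}
	\big( \langle \omega - df_Q, h_Q \rangle_Q - \langle \eta, f_Q \rangle_Q \big).
\]
For $f = 0$ it reduces to the Serre pairing $\langle \omega, h \rangle$.

\section{Magical elements} \label{sec:magical}

Fix $Q \in Y(k)$ and a uniformizer $t$ at $Q$. Hilbert's formula for the different
(\cite[IV, \S 1, Proposition~4]{Serre}) gives $\ord_P(dt/t) = d_P' - 1$ for
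$P \in \pi^{-1}(Q)$. Thus, for $z \in L$,
\begin{equation} \label{eqn:bound}
	\ord_P(z) \ge -d_P' \text{ for all } P \in \pi^{-1}(Q)
	\quad \Longleftrightarrow \quad z \, dt/t \in \Omega^{\log}_{X, Q}.
\end{equation}
If this holds, then $\tr z$ is regular at $Q$ by \eqref{eqn:trace_log}, and by
\eqref{eqn:pairing} its value at $Q$ is the sum of the residues of $z \, dt/t$ over
$Q$. So elements magical at $Q$ exist: take a form in $\Omega^{\log}_{X, Q}$ with
exactly one pole over $Q$ and divide it by $dt/t$.

Let $z$ be magical at $Q$. The kernel of $K[G] \to L$, $a \mapsto az$, does not contain
$\tr$, so it is zero by \ref{M3}. Hence $(g(z))_{g \in G}$ is a $K$-basis of $L$
(a known criterion, cf.\ \cite{CO}). Define $z^{\vee} \in L$ by
$\tr(g(z) z^{\vee}) = \delta_{g, 1}$, so that $(g(z^{\vee}))_{g \in G}$ is the dual
basis, and put
\[
	S_Q := \bigoplus_{g \in G} g(z) \, \Omega^{\log}_{Y, Q}, \qquad
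	T_Q := \bigoplus_{g \in G} g(z^{\vee}) \, \mf m_{Y, Q}, \qquad
	W_Q := \Omega_L/S_Q.
\]
The local modules of \cite[Sections~3 and~6]{G1} are
\begin{equation} \label{eqn:local}
\begin{gathered}
	H^0_Q := \Omega^{\log}_{X, Q}/S_Q, \qquad H^1_Q := T_Q/\mf m_{X, Q},\\
	H^1_{dR, Q} := \{ (\omega, \nu) \in W_Q \times H^1_Q :
	\omega - d\nu \in \Omega^{\log}_{X, Q} \}.
\end{gathered}
\end{equation}
They make sense by the first part of the next lemma.

\begin{Lemma} \label{lem:local}
Let $z$ be magical at $Q$.
\begin{enumerate}[(1)]
	\item We have $S_Q \subset \Omega^{\log}_{X, Q}$ and $\mf m_{X, Q} \subset T_Q$,
	and $\langle \cdot, \cdot \rangle_Q$ induces a perfect pairing between $H^0_Q$
	and $H^1_Q$.
	\item The $k[G]$-module $W_Q$ is free, and the inclusion
	$\Omega_K \subset \Omega_L$ induces an isomorphism
	$\Omega_K/\Omega^{\log}_{Y, Q} \cong W_Q^G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
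(1) The first inclusion follows from \eqref{eqn:bound}. Both of its sides are free
$\mc O_{Y, Q}$-modules of rank $\# G$, so $\dim_k H^0_Q$ is finite. For
$\omega_g \in \Omega_K$ and $f_g \in K$, \eqref{eqn:pairing} gives
\[
	\Big\langle \sum_g g(z) \omega_g, \sum_g g(z^{\vee}) f_g \Big\rangle_Q
	= \sum_g \res_Q(f_g \omega_g).
\]
Hence $S_Q$ and $T_Q$ are each other's annihilators. As the same is true of
$\Omega^{\log}_{X, Q}$ and $\mf m_{X, Q}$, the remaining claims follow.

(2) The map $g \otimes \eta \mapsto g(z) \eta$ is an isomorphism
$k[G] \otimes_k (\Omega_K/\Omega^{\log}_{Y, Q}) \to W_Q$. It takes the invariants
$\tr \otimes \, \eta$ to $(\tr z) \eta$, and $\tr z$ is a unit at $Q$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}]
We may assume that $G \neq 1$. Let $z$ be as in \ref{B}. By the remark after
\eqref{eqn:bound}, $\tr z$ is regular on all of $Y$. It is therefore a non-zero
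constant, and $z$ is magical at every point.

Suppose that a proper subgroup $H$ contains all the stabilizers. Then $X \to X/H$ has
the same numbers $d_P'$ as $\pi$, so $c := \sum_{h \in H} h(z)$ is constant for the same
reason. This gives $\tr z = [G : H] \, c = 0$, which is false. Thus the groups $G_Q$
generate $G$ (this is the argument of \cite[Lemma~3.6]{G1}). In particular the branch
locus $B$ is non-empty and $\sum_{Q \in B} I_{G, G_Q} = I_G$.

Identify $k[R]$ with $\bigoplus_{Q \in B} k[G/G_Q]$ and consider the diagram
\[
\begin{tikzcd}[column sep=small, row sep=small]
	0 \arrow[r] & \bigoplus_{Q \in B} I_{G, G_Q} \arrow[r] \arrow[d, two heads]
	& \bigoplus_{Q \in B} k[G] \arrow[r] \arrow[d, two heads]
	& k[R] \arrow[r] \arrow[d, two heads] & 0\\
	0 \arrow[r] & I_G \arrow[r] & k[G] \arrow[r] & k \arrow[r] & 0
\end{tikzcd}
\]
with exact rows and summation maps as vertical arrows. By the snake lemma the kernels
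form an exact sequence $0 \to I_{X/Y} \to k[G]^{\oplus (\# B - 1)} \to D \to 0$.
Extending the last map by zero on $k[G]^{\oplus g_Y}$, we get a surjection
$k[G]^{\oplus n} \to D$ with kernel $\Gamma = k[G]^{\oplus g_Y} \oplus I_{X/Y}$. Its
dual is $k[G]^{\oplus g_Y} \oplus J_{X/Y}$. Now apply Theorem~\ref{thm:general},
choosing $z$ at every $Q \in B$.
\end{proof}

\section{Holomorphic differentials} \label{sec:holo}

From here on we are in the situation of Theorem~\ref{thm:general}. Let
$W := \bigoplus_{Q \in B} W_Q$, let $\lambda : \Omega_X(V) \to W$ be the natural map
and let $\Omega_X(V)_0$ be the kernel of the residue map \eqref{eqn:res}. Define
\[
	F := \ker \lambda, \qquad \Gamma := F \cap \Omega_X(V)_0.
\]
Forms in $F$ have at most simple poles by Lemma~\ref{lem:local}\,(1). Hence
$\Gamma \subset H^0(X, \Omega_X) \subset H^1_{dR}(X)$.

\begin{Proposition} \label{prop:key}
With this notation:
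\begin{enumerate}[(1)]
	\item $\lambda$ is surjective and $F \cong k[G]^{\oplus n}$,
	\item $\res F = D$,
	\item $\Gamma$ is a direct summand of the $k[G]$-module $H^1_{dR}(X)$.
\end{enumerate}
\end{Proposition}

Granting the proposition for a moment, we obtain the Hodge part of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 1]
By (1) and (2), $\Gamma$ is the kernel of a surjection $k[G]^{\oplus n} \to D$. By
\ref{M4} it suffices to prove the theorem for this $\Gamma$. Every element of $W$ lifts
to $\Omega_X(V)$ by (1), and by (2) the residues of the lift can be removed by
subtracting an element of $F$. So the sequence
\begin{equation} \label{eqn:basic}
	0 \to \Gamma \to \Omega_X(V)_0 \xrightarrow{\ \lambda\ } W \to 0
\end{equation}
is exact. A form in $\Omega_X(V)_0$ is holomorphic exactly when its poles are at most
simple, that is, when $\lambda$ maps it into $\bigoplus_Q H^0_Q$. Thus
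\eqref{eqn:basic} restricts to an exact sequence
\begin{equation} \label{eqn:holo}
	0 \to \Gamma \to H^0(X, \Omega_X) \to \bigoplus_{Q \in B} H^0_Q \to 0,
\end{equation}
which splits by (3). This is the first isomorphism. The second is its dual, by Serre
duality and Lemma~\ref{lem:local}\,(1).
\end{proof}

The proposition is a consequence of the following observation.

\begin{Lemma} \label{lem:free}
The $k[G]$-modules $\Omega_X(V)$ and $H^1_{dR}(V) = \Omega_X(V)/d \mc O_X(V)$ are free.
\end{Lemma}
\begin{proof}
Let $Q \in U(k)$. A function on $V$ with value $1$ at one point of $\pi^{-1}(Q)$ and
$0$ at the others has trace equal to $1$ at $Q$. Hence $\tr \mc O_X(V)$ is the unit
ideal of $\mc O_Y(U)$. Choose $w \in \mc O_X(V)$ with $\tr w = 1$. Then
$\tr(w^p) = 1$ and $w^p \, df = d(w^p f)$, so multiplication by $w^p$ is defined on
both modules. Let $M$ be either of them, and let $G$ act on $k[G] \otimes_k M$ through
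the first factor. The equivariant map
\[
	M \to k[G] \otimes_k M, \qquad
	m \mapsto \sum_{g \in G} g \otimes w^p \cdot g^{-1}(m),
\]
followed by $g \otimes m \mapsto g(m)$, is multiplication by $\tr(w^p) = 1$. So $M$ is
a direct summand of a free module, and it is free by \ref{M1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
(1) The modules $\Omega_X(V)$ and $W$ are free by Lemmas~\ref{lem:free}
and~\ref{lem:local}\,(2), and on invariants $\lambda$ is the surjection in
\eqref{eqn:on_Y}. Given $x \in W$, we can therefore use \ref{M2} to write
$\tr x = \lambda(\tr \omega)$ with $\omega \in \Omega_X(V)$. Then $x - \lambda(\omega)$
has trace zero, so it lies in $I_G W$. By \ref{M1}, $\lambda$ is surjective. As $W$ is
free, $F$ is a direct summand of $\Omega_X(V)$. Hence $F$ is free, and its rank is $n$
because $F^G = H^0(Y, \Omega_Y(B))$ by \eqref{eqn:on_Y}.

(2) Let $\omega \in H^0(X, \Omega_X(R))$. By \eqref{eqn:trace_log} and \ref{M2},
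$\tr \omega \in H^0(Y, \Omega_Y(B)) = F^G = \tr F$. Since $\Omega_X(V)$ is free, this
means that $\omega \in F + I_G \, \Omega_X(V)$. Taking residues and using
\eqref{eqn:res}, we find that $D = \res F + I_G D$. Now apply \ref{M1}.

(3) Exact forms have no residues, so $\res$ is defined on $H^1_{dR}(V)$. This module is
free, so by (2) there is a $k[G]$-linear map
\[
	s : H^1_{dR}(V) \to F \qquad \text{with} \qquad \res \circ \, s = \res.
\]
By (1) and \ref{M3}, $F$ is injective, so the inclusion $\Gamma \subset F$ extends to a
$k[G]$-linear map $e : H^1_{dR}(X) \to F$. Denote by a bar the natural maps from $F$ and
from $H^1_{dR}(X)$ to $H^1_{dR}(V)$. They agree on $\Gamma$. The second one sends
$x = (\omega, f)$ to the class of $\omega$, so $\res \ol x = 0$ by \eqref{eqn:dR}.
Define
\[
	r : H^1_{dR}(X) \to F, \qquad r(x) := e(x) + s \big( \ol x - \ol{e(x)} \big).
\]
Then $\res r(x) = \res \ol x = 0$, so $r$ takes values in $\Gamma$. If $x \in \Gamma$,
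then $e(x) = x$ and hence $r(x) = x$. Thus $r$ is a $k[G]$-linear projection onto
$\Gamma$.
\end{proof}

\section{The de Rham cohomology} \label{sec:dR}

For a submodule $M \subset H^1_{dR}(X)$ put
$M^{\perp} := \{ x \in H^1_{dR}(X) : \langle M, x \rangle = 0 \}$. It remains to
recognize the sum of the local de Rham modules as $\Gamma^{\perp}/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 2]
Let $E$ be the preimage of $\bigoplus_Q H^1_{dR, Q}$ under
\[
	\lambda \times \mathrm{id} : \Omega_X(V)_0 \times \bigoplus_{Q \in B} H^1_Q
	\to W \times \bigoplus_{Q \in B} H^1_Q.
\]
By \eqref{eqn:basic} we have an exact sequence
\begin{equation} \label{eqn:E}
	0 \to \Gamma \to E \to \bigoplus_{Q \in B} H^1_{dR, Q} \to 0.
\end{equation}
If $(\omega, \nu) \in E$, then over $Q$ the form $\omega - d\nu_Q$ has at most simple
poles and no residues, so it is regular there. Hence $(\omega, \nu)$ defines a class in
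\eqref{eqn:dR}, and we get a commutative diagram
\[
\begin{tikzcd}[column sep=small]
	0 \arrow[r] & H^0(X, \Omega_X) \arrow[r] \arrow[d, equal] & E \arrow[r] \arrow[d]
	& \bigoplus_{Q \in B} H^1_Q \arrow[r] \arrow[d, "\iota"] & 0\\
	0 \arrow[r] & H^0(X, \Omega_X) \arrow[r] & H^1_{dR}(X) \arrow[r]
	& H^1(X, \mc O_X) \arrow[r] & 0.
\end{tikzcd}
\]
The top row is exact: $(\omega, 0) \in E$ if and only if $\omega$ is holomorphic, and
for any $\nu$ the element $(d\nu_Q, \nu_Q)_Q$ of $\bigoplus_Q H^1_{dR, Q}$ lifts to $E$
by \eqref{eqn:E}.

For holomorphic $\omega$ we have
$\langle \omega, \iota(\nu) \rangle = \sum_Q \langle \omega, \nu_Q \rangle_Q$. So, under
Serre duality and Lemma~\ref{lem:local}\,(1), $\iota$ is the transpose of the
surjection in \eqref{eqn:holo}. It is therefore injective, and its image is the
annihilator of $\Gamma$. By the diagram, $E$ maps isomorphically onto the preimage of
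this annihilator in $H^1_{dR}(X)$, which is $\Gamma^{\perp}$.

By Proposition~\ref{prop:key}\,(3) we can write $H^1_{dR}(X) = \Gamma \oplus C$ for a
submodule $C$. The projection onto $\Gamma$, restricted to $E$, splits \eqref{eqn:E}.
Since the Poincar\'{e} pairing is perfect and $G$-invariant, we also have
$H^1_{dR}(X) = C^{\perp} \oplus \Gamma^{\perp}$ with $C^{\perp} \cong \Gamma^{\vee}$.
Altogether,
\[
	H^1_{dR}(X) \cong \Gamma^{\vee} \oplus E
	\cong \Gamma^{\vee} \oplus \Gamma \oplus \bigoplus_{Q \in B} H^1_{dR, Q}. \qedhere
\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

\section{Harbater--Katz--Gabber covers} \label{sec:hkg}

\begin{proof}[Proof of Corollary~\ref{cor:hkg}]
Changing the element chosen at $Q$ affects no summand in Theorem~\ref{thm:general}
other than those indexed by $Q$. By the Krull--Schmidt theorem, the isomorphism classes
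of the three local modules at $Q$ do not depend on this choice.

We may even make the choice in the completion
$\wh L_Q = \prod_{P' \in \pi^{-1}(Q)} \wh L_{P'}$. Indeed, the definitions of
Section~\ref{sec:magical} apply, with completed stalks, to any $\wh z \in \wh L_Q$
magical at $Q$. For $\wh z \in L$ they give the same modules as before, since $H^0_Q$,
$H^1_Q$ and $W_Q$ are torsion $\mc O_{Y, Q}$-modules. In general the result depends only
on the lattice $M := \bigoplus_g g(\wh z) \, \wh{\mc O}_{Y, Q}$, because
$S_Q = M \, dt/t$ and $T_Q$ is the annihilator of $S_Q$. As $L$ is dense in $\wh L_Q$,
there is an element $z \in L \cap (\wh z + tM)$. It is magical at $Q$, and it gives the
same lattice by Nakayama's lemma.

Now pick an element $z_{\infty}$ magical at $\infty$ for the cover $\mc X_P \to \PP^1$
and regard it as an element of $\wh L_P$. Let $\wh z$ have component $z_{\infty}$ at $P$
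and $0$ at the other points over $Q$. Then $\wh z$ is magical at $Q$. Under the
identification $\wh L_Q = \Ind_{G_P}^G \wh L_P$, the lattices $S_Q$ and $T_Q$ are
induced from those of $z_{\infty}$, and hence so are the three local modules. Finally,
apply Theorem~\ref{thm:general} to $\mc X_P \to \PP^1$ with $B = \{ \infty \}$. Here
$n = 0$, so $\Gamma = 0$, and the local modules of $z_{\infty}$ are
$H^0(\mc X_P, \Omega_{\mc X_P})$, $H^1(\mc X_P, \mc O_{\mc X_P})$ and
$H^1_{dR}(\mc X_P)$.
\end{proof}

\end{document}
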